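\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\diff}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Sharp growth conditions for the Hamiltonian action]{Sharp growth conditions for the Palais-Smale property of the Hamiltonian action in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth rates for which the Hamiltonian action on the cotangent bundle of a closed manifold satisfies the Palais-Smale condition on loops of class $H^s$ in the base and $H^{1-s}$ in the fiber, for every $s\in(\frac12,1]$ and up to the critical Sobolev exponent. If the action integrand grows at least like $|p|^\alpha$ and $\partial_qH$ at most like $|p|^\beta$, the condition holds when $\alpha\geq1+(\frac32-s)\max\{\beta-1,0\}$. For all other exponents it fails, on every manifold and at every level, for some autonomous Tonelli Hamiltonian. We also prove Cerami's condition for all Tonelli Hamiltonians of at most critical growth, and treat linear growth and twisted cotangent bundles.
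\end{abstract}

\maketitle

\section{Introduction}

Let $\T:=\R/\Z$. On an exact symplectic manifold $(W,\diff\lambda)$, a smooth function $H:\T\times W\to\R$ determines a vector field $X_H$ by $\imath_{X_H}\diff\lambda=-\diff H$. Its one-periodic orbits are the critical points of the \textit{Hamiltonian action}
$$\A_H(x):=\int_\T x^*\lambda-\int_\T H(t,x(t))\,\diff t.$$
This functional is strongly indefinite, and it is usually studied through Floer's equation \cite{Fl}. On $\R^{2n}$ and on tori classical variational methods apply \cite{Ra,CZ}, the natural domain being the loops of class $H^{1/2}$. Such loops may be discontinuous, so for a general target they do not form a Hilbert manifold.

Let now $W=T^*M$ with the Liouville form, where $M$ is a closed connected Riemannian manifold of positive dimension. Asselle and Starostka \cite{AS1} proposed to work on the Hilbert bundle $\M^{1-s}$ of loops $(q,p)$ with $q$ of class $H^s$ and $p$ of class $H^{1-s}$. It carries a natural Riemannian metric, which is recalled in Section \ref{s:2}. A sequence $(x_n)\subset\M^{1-s}$ is a \textit{Palais-Smale sequence} at level $c$ if $\A_H(x_n)\to c$ and $\|\diff\A_H(x_n)\|\to0$, and the \textit{Palais-Smale condition} asks that each such sequence have a convergent subsequence. The main theorem of \cite{AS1} establishes this condition for $s\in(\frac12,1)$ when $H=\frac12|p|^2+\mathrm{const}$ outside a compact set. In \cite{AS2}, where a Morse complex is built on this result, it is noted that the proof also covers $\frac12|p-\theta|^2+V(t,q)$, for a one-form $\theta$ and a potential $V$. We know of no more general result on these spaces.

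In this paper we find the exact range of growth rates in which the theorem holds. For $s\in(\frac12,1]$ put
$$m:=\frac2{2s-1},\qquad m':=\frac m{m-1}=\frac2{3-2s}.$$
Then $m$ is the largest exponent with $H^{1-s}\subset L^m$, so $\A_H$ is not finite on $\M^{1-s}$ if $H$ grows like a higher power of $|p|$. Accordingly we assume that
\begin{equation}\label{G}
|\partial_pH|\leq C(1+|p|^{m-1}),\qquad|\partial_qH|\leq C(1+|p|^m),
\end{equation}
where $\partial_pH$ and $\partial_qH$ are the vertical and horizontal gradients for the Levi-Civita connection. This makes $\A_H$ a $C^1$-function. Let
$$L_H:=p\cdot\partial_pH-H$$
be the \textit{action integrand}. For $0<\alpha\leq m$ and $0\leq\beta\leq m$, we say that $H$ is of \textit{type} $(\alpha,\beta)$ if it satisfies \eqref{G} and, for some $c_0,c_1>0$,
$$L_H\geq c_0|p|^\alpha-c_1,\qquad|\partial_qH|\leq c_1(1+|p|^\beta).$$
As usual, $H$ is \textit{Tonelli} if $\partial_{pp}H>0$, $H$ is superlinear in $p$, and its flow is complete.

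\begin{thm}\label{t:1}
Let $s\in(\frac12,1]$, $0<\alpha\leq m$ and $0\leq\beta\leq m$. Then $\A_H:\M^{1-s}\to\R$ satisfies the Palais-Smale condition for every $H$ of type $(\alpha,\beta)$ if and only if
\begin{equation}\label{range}
\alpha\geq1+\Big(\frac32-s\Big)\max\{\beta-1,0\}.
\end{equation}
If \eqref{range} fails, there is an autonomous Tonelli Hamiltonian of type $(\alpha,\beta)$ on $T^*M$ for which the Palais-Smale condition fails at every level $c\in\R$.
\end{thm}

The Hamiltonians of \cite{AS1} and \cite{AS2} are particular examples of type $(2,0)$ and $(2,1)$. The class for which Abbondandolo and Schwarz \cite{AbS} define Floer homology is of type $(2,2)$, so it is covered for every $s$. So is every Hamiltonian which at infinity is positive and homogeneous of some degree in $(1,m]$, convex or not. At the lower end, the condition holds for $|p|\log|p|$ and fails for $|p|\log\log|p|$.

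The theorem includes the critical growth $|p|^m$, and also the endpoint $s=1$, which is the setting of Hofer and Viterbo \cite{HV}. In \cite{AS1,AS2} the Palais-Smale condition is said to fail for $s=1$ because the Hamiltonian term has a non-compact differential. Our proof shows that this compactness is not needed. The other endpoint cannot be included: in Appendix \ref{a:B} we show that for $s\leq\frac12$ the kinetic energy of a hyperbolic surface has Palais-Smale sequences of smooth loops at every positive level.

Theorem \ref{t:1} refutes the natural guess that the Palais-Smale condition holds for all Tonelli Hamiltonians satisfying \eqref{G}. The guess becomes true for a weaker condition of the kind introduced by Cerami \cite{Ce}.

\begin{thm}\label{t:2}
Let $s\in(\frac12,1]$, and let $H$ satisfy \eqref{G} and have complete flow.
\begin{enumerate}
\item[(i)] If $\|\diff\A_H(q_n,p_n)\|\to0$, then either $(q_n,p_n)$ has a convergent subsequence or $|p_n|\to\infty$ in measure.
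\item[(ii)] Suppose that $L_H\to+\infty$ as $|p|\to\infty$, which is the case if $H$ is Tonelli. If $\A_H(q_n,p_n)$ is bounded above and $(1+\|p_n\|_{1-s})\|\diff\A_H(q_n,p_n)\|\to0$, then $(q_n,p_n)$ has a convergent subsequence.
\end{enumerate}
\end{thm}

For true orbits, the use of completeness and of a coercive action integrand to get a priori bounds is found in Abbondandolo and Figalli \cite{AF}.

The Hamiltonians of symplectic homology grow linearly, and their action integrand is bounded. For them the Palais-Smale condition is equivalent to non-resonance.

\begin{thm}\label{t:3}
Let $s\in(\frac12,1]$. Let $H_\infty(t,q,p)$ be smooth for $p\neq0$ and positively homogeneous of degree one in $p$, and suppose that
$$|\partial_p(H-H_\infty)|+|p|^{-1}|\partial_q(H-H_\infty)|\to0\quad\text{uniformly as }|p|\to\infty.$$
\begin{enumerate}
\item[(i)] If $H_\infty$ has no one-periodic orbit in $\{p\neq0\}$, then every sequence with $\|\diff\A_H(q_n,p_n)\|\to0$ has a convergent subsequence.
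\item[(ii)] If $H_\infty$ has such an orbit and $H-H_\infty$ is constant outside a compact set, then the Palais-Smale condition fails.
\end{enumerate}
\end{thm}

Finally we consider twisted cotangent bundles, a direction proposed in \cite{AS1}. If $\sigma$ is a closed two-form on $M$, the one-periodic orbits of $H$ for the symplectic form $\diff\lambda+\pi^*\sigma$ are the zeros of the one-form
$$\mathfrak a:=\diff\A_H+\tau,\qquad\tau_q[\xi]:=\int_\T\sigma(\xi,\dot q)\,\diff t,$$
where $\xi$ is the variation of $q$. If $\sigma$ has a primitive $\Theta$ on the universal cover, then $\tau=\diff\Phi$ on contractible loops, where $\Phi(q)$ is the integral of $\Theta$ over a lift of $q$.

\begin{thm}\label{t:4}
Let $s\in(\frac12,1]$ and let $\sigma$ be a closed two-form on $M$.
\begin{enumerate}
\item[(i)] Theorems \ref{t:2}(i) and \ref{t:3}(i) hold with $\mathfrak a$ in place of $\diff\A_H$. Here completeness refers to the twisted flow, and the orbits of $H_\infty$ to the untwisted one.
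\item[(ii)] Suppose that $\Phi$ is defined and that $|\Phi(q)|\leq C(1+\operatorname{length}q)^D$ for some $D\geq1$ and all piecewise smooth contractible loops. Let $H$ satisfy \eqref{G} and, uniformly as $|p|\to\infty$,
$$L_H>0,\qquad|p|+|\partial_qH|=O(L_H),\qquad|\partial_pH|^D=o(L_H).$$
Then $\A_H+\Phi$ satisfies the Palais-Smale condition on contractible loops.
\end{enumerate}
\end{thm}

One can take $D=1$ if $\Theta$ is bounded, and $D=2$ on tori. The last $o$ cannot be replaced by $O$: on the flat torus $\T^2$ with $\sigma=2\pi\,\diff q_1\wedge\diff q_2$, all orbits of $\frac12|p|^2$ are one-periodic and contractible, with action zero. For the Lagrangian action with a small magnetic field, isoperimetric inequalities are used in this way by Frauenfelder, Merry and Paternain \cite{FMP}.

As in \cite{AS1}, our a priori estimate starts by testing $\diff\A_H$ against the Liouville vector field. We then subtract from $p$ a small term which absorbs the error in its equation, and estimate the remainder on each dyadic range of $|p|$ separately. This produces the line \eqref{range}. Convergence is proved in a parallel frame, first for $p$ and then for $q$.

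\vspace{2mm}
\textbf{Structure of the paper.} Section \ref{s:2} contains the setting and the compactness results. Theorem \ref{t:1} is proved in Section \ref{s:3}, Theorems \ref{t:2} and \ref{t:3} in Section \ref{s:4}, and Theorem \ref{t:4} in Section \ref{s:5}.

\section{The Hamiltonian action functional}\label{s:2}

We fix $s\in(\frac12,1]$ and a Hamiltonian satisfying \eqref{G}. Constants $C$ may change from line to line, but do not depend on the loop or on the index of a sequence.

\subsection{The setting}
We use the following standard facts on Sobolev spaces over $\T$ or over a compact interval, where they are defined by restriction; see \cite{RS}.
\begin{enumerate}
\item[(S1)] For $r>\frac12$ and $|r'|\leq r$, multiplication $H^r\times H^{r'}\to H^{r'}$ is continuous, and composition with a smooth map acts smoothly on $H^r$.
\item[(S2)] The inclusions $H^{1-s}\subset L^m$ and $L^{m'}\subset H^{s-1}$ are continuous. The inclusions $H^s\subset C^0$, $L^1\subset H^{-s}$ and $H^r\subset H^{r'}$, $r>r'$, are compact.
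\item[(S3)] Since $|s-1|<\frac12$, multiplication by the characteristic function $\one_J$ of a subinterval is bounded on $H^{s-1}$, uniformly in $J$.
\end{enumerate}
By (S1) and density, the product and chain rules hold for $H^s$-functions.

Let $d:=\dim M$. We identify $T^*M$ with $TM$ and embed $M$ isometrically in $\R^N$, with tangent projection $\Pi(q)$ and second fundamental form $\II_q$. For $q\in H^s(\T,M)$ and $|r|\leq s$ set
$$H^r(q^*TM):=\{\xi\in H^r(\T,\R^N)\ |\ \Pi(q)\xi=\xi\}.$$
Then $\M^{1-s}$ is the closed submanifold of $H^s(\T,\R^N)\times H^{1-s}(\T,\R^N)$ formed by the pairs with $q\in H^s(\T,M)$ and $p\in H^{1-s}(q^*TM)$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$-pairing. The covariant derivative $\nabla_t\xi=\Pi(q)\dot\xi$ maps $H^s(q^*TM)$ to $H^{s-1}(q^*TM)$, and by duality $H^{1-s}(q^*TM)$ to $H^{-s}(q^*TM)$.

The norms of \cite{AS1} are built from $\nabla_t$, and they are not uniformly equivalent to those of $H^r(\T,\R^N)$. We pass between the two by means of the next lemma. It belongs to the theory of Young differential equations (see \cite[Section 4]{FS} for more general results), and a short proof is given in Appendix \ref{a:A}.

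\begin{lem}\label{l:ode}
Let $J$ be a compact interval and $F:\R^k\to\R^{k\times l}$ a smooth map. Let $z_n\in H^s(J,\R^k)$ be bounded in $C^0$ and solve $\dot z_n=F(z_n)v_n$, where $(v_n)$ is bounded in $H^{s-1}(J,\R^l)$. Then $(z_n)$ is bounded in $H^s$. If $v_n\to v$ in $H^{s-1}$, then a subsequence of $(z_n)$ converges in $H^s$ to a solution of $\dot z=F(z)v$.
\end{lem}

A \textit{parallel frame} along $q\in H^s(\T,M)$ is a map $U\in H^s_{\mathrm{loc}}(\R,\R^{N\times d})$ such that $U(t)$ is an isometry from $\R^d$ onto $T_{q(t)}M$ and $\dot U=\II_q(\dot q,U)$. One exists: approximate $q$ by smooth loops and apply Lemma \ref{l:ode}, with $z=(q,U)$ and $v=\dot q$, on intervals exhausting $\R$. For two parallel frames, $U_1^\top U_2$ has zero derivative because $\II$ is normal. Hence $U(t+1)=U(t)O$ for an orthogonal matrix $O$. The curve $u:=(q,U)$ lies in the compact orthonormal frame bundle of $M$ and solves
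\begin{equation}\label{dev}
\dot u=F(u)v,\qquad v:=U^\top\dot q,\qquad F(q,U)v:=\big(Uv,\II_q(Uv,U)\big).
\end{equation}
We extend $F$ smoothly to the ambient Euclidean space.

Choose a unitary basis $\zeta_1,\dots,\zeta_d$ of $\C^d$ with $O\zeta_j=e^{-i\varphi_j}\zeta_j$ and $|\varphi_j|\leq\pi$. The fields
$$\xi_{jk}(t):=e^{i\mu_{jk}t}U(t)\zeta_j,\qquad\mu_{jk}:=2\pi k+\varphi_j,\quad k\in\Z,$$
form an orthonormal basis of the complexification of $L^2(q^*TM)$. They satisfy $|\xi_{jk}(t)|=1$ and $\nabla_t\xi_{jk}=i\mu_{jk}\xi_{jk}$. For $\xi=\sum c_{jk}\xi_{jk}$, the norm of \cite{AS1} is
$$\|\xi\|_r^2:=\langle(1-\nabla_t^2)^r\xi,\xi\rangle=\sum_{j,k}(1+\mu_{jk}^2)^r|c_{jk}|^2.$$
From now on $I:=[0,2]$.

\begin{lem}\label{l:norms}
The following hold with constants independent of $q$ and $U$.
\begin{enumerate}
\item[(a)] For $|r|\leq s$, the norms $\|\xi\|_r$ and $\|U^\top\xi\|_{H^r(I)}$ are equivalent. In particular
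$$\|\xi\|_{L^m}\leq C\|\xi\|_{1-s},\qquad\|\xi\|_{s-1}\leq C\|\xi\|_{L^{m'}},\qquad\|\xi\|_{-s}\leq C\|\xi\|_{L^1}.$$
\item[(b)] $1+\nabla_t:H^{1-s}(q^*TM)\to H^{-s}(q^*TM)$ is an isometric isomorphism.
\item[(c)] If $\xi\in H^{1-s}(q^*TM)$ and $\nabla_t\xi\in L^1$, then for every $a\geq1$
$$\|\xi\|_{1-s}\leq C\big(a^{m-1}\|\xi\|_{L^1}+a^{-1}\|\nabla_t\xi\|_{L^1}\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
The $c_{jk}$ are the Fourier coefficients of the periodic distribution $e^{-i\varphi_jt}\zeta_j^*U^\top\xi$. Since $|\varphi_j|\leq\pi$, the numbers $1+\mu_{jk}^2$ and $1+k^2$ are uniformly comparable, and multiplication by $e^{\pm i\varphi_jt}$ is uniformly bounded on $H^r(I)$. Together with (S2) this gives (a). Part (b) follows from $|1+i\mu|^2=1+\mu^2$. For (c), note that $|c_{jk}|\leq\|\xi\|_{L^1}$ and $|\mu_{jk}c_{jk}|\leq\|\nabla_t\xi\|_{L^1}$. We use the first bound when $|\mu_{jk}|\leq a^m$ and the second otherwise, and get
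$$\|\xi\|_{1-s}^2\leq Ca^{m(3-2s)}\|\xi\|_{L^1}^2+Ca^{m(1-2s)}\|\nabla_t\xi\|_{L^1}^2.$$
The exponents of $a$ equal $2(m-1)$ and $-2$.
\end{proof}

\subsection{Almost critical sequences}
The action on $\M^{1-s}$ is
$$\A_H(q,p)=\langle\dot q,p\rangle-\int_0^1H(t,q,p)\,\diff t.$$
Using a tubular neighborhood of $M$, the projection $\Pi$ and a cut-off, we can extend $H$ to $\T\times\R^{2N}$ keeping the bounds \eqref{G}. The integral is then a $C^1$-function on $C^0\times L^m$, so $\A_H$ is $C^1$ by (S2).

A tangent vector to $\M^{1-s}$ has the form $(\xi,\eta+\II_q(\xi,p))$, with horizontal part $\xi\in H^s(q^*TM)$ and vertical part $\eta\in H^{1-s}(q^*TM)$. As in \cite{AS1}, its squared norm is $\|\xi\|_s^2+\|\eta\|_{1-s}^2$. We have
$$\diff\A_H(q,p)[\xi,\eta]=-\langle\nabla_tp+\partial_qH,\xi\rangle+\langle\dot q-\partial_pH,\eta\rangle,$$
and in particular
\begin{equation}\label{liou}
\int_0^1L_H(t,q,p)\,\diff t=\A_H(q,p)-\diff\A_H(q,p)[0,p].
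\end{equation}
In this subsection we allow a closed two-form $\sigma$, and define $Y$ by $\sigma(\xi,\xi')=\xi\cdot Y\xi'$. For Theorems \ref{t:1}--\ref{t:3} one takes $Y=0$ and $\mathfrak a=\diff\A_H$. The dual norm of $\mathfrak a$ is given by
\begin{equation}\label{grad}
\|\mathfrak a(q,p)\|^2=\|\nabla_tp+\partial_qH-Y\dot q\|_{-s}^2+\|\dot q-\partial_pH\|_{s-1}^2.
\end{equation}

Call $(q_n,p_n)$ \textit{almost critical} if $\|\mathfrak a(q_n,p_n)\|\to0$. For such a sequence set
$$E_n:=(1+\nabla_t)^{-1}\big(\nabla_tp_n+\partial_qH(t,q_n,p_n)-Y\dot q_n\big),\qquad P_n:=p_n-E_n.$$
By Lemma \ref{l:norms},
\begin{equation}\label{split}
\|E_n\|_{1-s}+\|E_n\|_{L^m}\to0,\qquad\nabla_tP_n=E_n-\partial_qH(t,q_n,p_n)+Y\dot q_n.
\end{equation}
Choose parallel frames $U_n$ and put $u_n:=(q_n,U_n)$, $v_n:=U_n^\top\dot q_n$, $X_n:=U_n^\top P_n$ and $G(q,U):=U^\top Y_qU$. Then $\dot u_n=F(u_n)v_n$ and
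\begin{align}
v_n&=U_n^\top\partial_pH(t,q_n,p_n)+o(1)\quad\text{in }H^{s-1}(I),\label{eqv}\\
\dot X_n&=U_n^\top\big(E_n-\partial_qH(t,q_n,p_n)\big)+G(u_n)v_n.\label{eqX}
\end{align}
As $\dot X_n\in L^1+H^{s-1}$, the functions $X_n$ and $P_n$ are continuous.

\begin{lem}\label{l:cpt}
An almost critical sequence with $\|p_n\|_{L^m}$ bounded has a subsequence which converges in $\M^{1-s}$.
\end{lem}

\begin{proof}
We pass to subsequences freely. By \eqref{G}, $\partial_pH(t,q_n,p_n)$ is bounded in $L^{m'}$, so $(v_n)$ is bounded in $H^{s-1}(I)$ by \eqref{eqv}. By Lemma \ref{l:ode}, $(u_n)$ is bounded in $H^s(I)$, and we may assume that it converges uniformly.

The first term on the right of \eqref{eqX} is bounded in $L^1(I)$ by \eqref{G}, and the second is bounded in $H^{s-1}(I)$. Both spaces embed compactly in $H^{-s}(I)$, so we may assume that $\dot X_n$ converges there. The means of $X_n$ are bounded, so we may assume that $X_n$ converges in $H^{1-s}(I)$. By \eqref{split}, so does $U_n^\top p_n$.

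It follows that $p_n$ converges in $L^m$. By \eqref{G} and Vitali's theorem, $U_n^\top\partial_pH(t,q_n,p_n)$ converges in $L^{m'}(I)$, and hence $v_n$ converges in $H^{s-1}(I)$. By Lemma \ref{l:ode} we may assume that $u_n$ converges in $H^s(I)$. Thus $q_n$ converges in $H^s$, and $p_n=U_n(U_n^\top p_n)$ converges in $H^{1-s}$ by (S1).
\end{proof}

\subsection{The Palais-Smale condition}
Now let $\sigma=0$. The following criterion is slightly more general than the positive part of Theorem \ref{t:1}.

\begin{prop}\label{p:ps}
Let $\alpha\in[1,m]$ and $\kappa:=\frac{\alpha-1}{m-1}$. Suppose that $H$ satisfies \eqref{G} and, for some $C_0,C_1>0$,
\begin{equation}\label{crit}
(1+|p|)^\alpha+(1+|p|)^{-\kappa}|\partial_qH|\leq C_0L_H+C_1.
\end{equation}
Then $\A_H:\M^{1-s}\to\R$ satisfies the Palais-Smale condition.
\end{prop}

\begin{proof}
Let $(q_n,p_n)$ be a Palais-Smale sequence and set
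$$A_n:=\int_0^1\big(C_0L_H(t,q_n,p_n)+C_1\big)\,\diff t.$$
By \eqref{liou} we have $A_n\leq C+o(1)\|p_n\|_{1-s}$. We prove a converse inequality in two steps.

\textbf{Step 1.} We claim that
$$B_n:=\int_0^1\Big((1+|P_n|)^\alpha+(1+|P_n|)^{-\kappa}|\nabla_tP_n|\Big)\diff t\leq C(1+A_n).$$
By \eqref{split}, $|\nabla_tP_n|\leq|\partial_qH(t,q_n,p_n)|+|E_n|$. At times when $|E_n|\leq\frac12|p_n|$, we have $\frac12|p_n|\leq|P_n|\leq\frac32|p_n|$, so by \eqref{crit} the integrand is at most $C(C_0L_H+C_1)+|E_n|$. At all other times $|p_n|\leq2|E_n|$ and $|P_n|\leq3|E_n|$, so by \eqref{G} the integrand is at most $C(1+|E_n|^m)$. The claim follows, since $C_0L_H+C_1\geq0$ and $E_n\to0$ in $L^m$.

\textbf{Step 2.} We claim that $\|P_n\|_{1-s}\leq CB_n$. Let $(\psi_j)_{j\geq0}$ be a smooth dyadic partition of unity on $[0,\infty)$. Thus $\psi_0=1$ near $0$, $|\psi_j'|\leq C2^{-j}$, the number $1+\rho$ is uniformly comparable to $2^j$ for $\rho\in\operatorname{supp}\psi_j$, and each $\rho$ lies in at most three supports. Let $\Omega_j$ be the set of $t\in[0,1]$ with $|P_n(t)|\in\operatorname{supp}\psi_j$. The field $P_n^j:=\psi_j(|P_n|)P_n$ satisfies
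$$|P_n^j|\leq\one_{\Omega_j}|P_n|,\qquad|\nabla_tP_n^j|\leq C\one_{\Omega_j}|\nabla_tP_n|.$$
We apply Lemma \ref{l:norms}(c) with $a=2^{j\kappa}$. Since $\kappa(m-1)=\alpha-1$, we obtain
$$\|P_n^j\|_{1-s}\leq C\int_{\Omega_j}\Big((1+|P_n|)^\alpha+(1+|P_n|)^{-\kappa}|\nabla_tP_n|\Big)\diff t.$$
As $P_n$ is the finite sum of the $P_n^j$, the claim follows.

Altogether $\|p_n\|_{1-s}\leq C(1+A_n)\leq C+o(1)\|p_n\|_{1-s}$. So $\|p_n\|_{1-s}$ and $\|p_n\|_{L^m}$ are bounded, and Lemma \ref{l:cpt} applies.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:3}

Condition \eqref{range} says that $\alpha\geq1$ and $\beta-1\leq(\alpha-1)m'$. The last inequality is the same as $\beta-\kappa\leq\alpha$. So under \eqref{range} every Hamiltonian of type $(\alpha,\beta)$ satisfies \eqref{crit}, and Proposition \ref{p:ps} gives the Palais-Smale condition.

It remains to construct the counterexamples. We fix a closed unit speed geodesic $\gamma:\R/\ell\Z\to M$. One exists on every closed manifold, by the theorem of Lyusternik and Fet; see \cite{Kl}.

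\subsection{Slow growth}
Suppose that $\alpha<1$. Let $h$ be a smooth even function with $h''>0$ and $h(\rho)=\rho\log\log\rho$ for large $\rho$. Then $H:=h(|p|)$ is autonomous and Tonelli. It is of type $(\alpha,\beta)$, because $\partial_qH=0$ and $L_H=|p|/\log|p|$ at infinity.

Given $c\in\R$, choose $\rho_n\to\infty$ with $(h(\rho_n)+c)/\rho_n=n\ell$ for large $n$. Put $q_n(t):=\gamma(n\ell t)$ and $p_n(t):=\rho_n\gamma'(n\ell t)$. Then $\A_H(q_n,p_n)=c$, $\nabla_tp_n=0$, and
$$|\dot q_n-\partial_pH|=|n\ell-h'(\rho_n)|=\Big|\frac c{\rho_n}-\frac1{\log\rho_n}\Big|\to0.$$
By \eqref{grad} this is a Palais-Smale sequence at level $c$. It has no convergent subsequence, since $\rho_n\to\infty$.

\subsection{Large forces}
Suppose now that $\alpha\geq1$ and
\begin{equation}\label{bad}
(\alpha-1)m'<\beta-1.
\end{equation}
This forces $\alpha<\beta\leq m$. Increasing $\alpha$ or decreasing $\beta$ only shrinks the class of Hamiltonians. We may therefore increase $\alpha$ slightly, keeping \eqref{bad}, and then replace $\beta$ by $\min\{\beta,\alpha+1\}$. The second change also keeps \eqref{bad}, since $(\alpha-1)m'<\alpha$ for $\alpha<m$. So we assume \eqref{bad} together with
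$$1<\alpha<\beta\leq\alpha+1,$$
and put $h(\rho):=(1+\rho^2)^{\alpha/2}$.

The loops below follow $\gamma$, except for a short stop during which a force drives the momentum up and down again. The stop lowers the action by any prescribed amount, and by \eqref{bad} it contributes little to the differential.

\begin{lem}\label{l:ex}
For all $c\in\R$ and $\delta,r_0>0$ there are a smooth function $K:TM\to\R$ with compact support in $\{|p|>r_0\}$, and a Lipschitz loop $x$ in $\{|p|>r_0\}$, such that $H:=h(|p|)+K$ satisfies
\begin{enumerate}
\item[(1)] $\partial_{pp}H>0$, $|K|+(1+|p|)|\partial_pK|\leq1$, and $|\partial_qK|\leq C|p|^\beta$, with $C$ independent of $c,\delta,r_0$;
\item[(2)] $|\A_H(x)-c|<\delta$ and $\|\diff\A_H(x)\|<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1. A model loop.} Take $r>r_0+1$ large with $h'(r)\in\ell\N$. For $R\geq r$ let
$$T:=\int_r^R\rho^{-\beta}\,\diff\rho\leq\frac{r^{1-\beta}}{\beta-1}\leq\frac14.$$
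Define Lipschitz functions $\varrho,\theta$ on $[0,1]$ by $\varrho(0)=r$ and
$$\dot\varrho=\begin{cases}\varrho^\beta&\text{on }(0,T),\\-\varrho^\beta&\text{on }(T,2T),\\0&\text{on }(2T,1),\end{cases}\qquad\theta(t):=h'(r)\frac{(t-2T)_+}{1-2T}.$$
Then $\varrho(T)=R$, $\varrho=r$ on $[2T,1]$, and $\theta(1)\in\ell\N$. We compute
\begin{equation}\label{act}
\int_0^1\big(\varrho\dot\theta-h(\varrho)\big)\diff t=rh'(r)-(1-2T)h(r)-2\int_r^Rh(\rho)\rho^{-\beta}\,\diff\rho.
\end{equation}
At $R=r$ this equals $rh'(r)-h(r)$, which exceeds $c$ if $r$ is large. As $R\to\infty$ it tends to $-\infty$, because $\beta\leq\alpha+1$. We choose $R>r$ so that \eqref{act} equals $c$. Moreover,
\begin{align*}
\int_0^1|\dot\theta-h'(\varrho)|^{m'}\diff t&=2\int_r^Rh'(\rho)^{m'}\rho^{-\beta}\,\diff\rho+(1-2T)\Big(\frac{2Th'(r)}{1-2T}\Big)^{m'}\\
&\leq C\big(r^{(\alpha-1)m'-(\beta-1)}+r^{(\alpha-\beta)m'}\big),
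\end{align*}
where $C$ is independent of $r$ and $R$ by \eqref{bad}. Hence $\|\dot\theta-h'(\varrho)\|_{L^{m'}}\to0$ as $r\to\infty$.

\textbf{Step 2. The force.} Keep $r$ and $R$ fixed, and let $\nu:=\gamma'(0)$. Choose once and for all $\phi\in C_c^\infty(\R^N)$ with $\nabla\phi(0)=-\nu$ and $\nabla\phi(\nu)=\nu$. Let $\chi$ be smooth and supported in $[r-1,R+1]$, with $0\leq\chi(\rho)\leq\rho^\beta$ there and $\chi(\rho)=\rho^\beta$ on $[r,R]$. Set
$$f_\epsilon(q):=\epsilon\,\phi\Big(\frac{q-\gamma(0)}\epsilon\Big),\qquad K_\epsilon(q,p):=\chi(|p|)f_\epsilon(q),\qquad H_\epsilon:=h(|p|)+K_\epsilon.$$
Functions of $|p|$ have zero horizontal gradient, so $|\partial_qK_\epsilon|\leq\|\nabla\phi\|_{L^\infty}|p|^\beta$. The fiberwise Hessian of $h(|p|)$ is positive definite. The functions $K_\epsilon$ are supported in a fixed compact set and tend to zero uniformly, together with their fiberwise derivatives. So (1) holds for small $\epsilon$.

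\textbf{Step 3. The loop.} For small $\epsilon$ define $x_\epsilon=(q_\epsilon,p_\epsilon)$ by
$$\theta_\epsilon(t):=\max\big\{\theta(t),\min\{(t-T)_+,\epsilon\}\big\},\qquad q_\epsilon:=\gamma(\theta_\epsilon),\qquad p_\epsilon:=\varrho\,\gamma'(\theta_\epsilon).$$
This is a Lipschitz loop. As $\epsilon\to0$, we have $\dot\theta_\epsilon\to\dot\theta$ boundedly and almost everywhere. Hence $\A_{H_\epsilon}(x_\epsilon)\to c$ and
$$\|\dot q_\epsilon-\partial_pH_\epsilon(x_\epsilon)\|_{L^{m'}}\to\|\dot\theta-h'(\varrho)\|_{L^{m'}}.$$
Since $\gamma$ is a geodesic,
$$\nabla_tp_\epsilon+\partial_qH_\epsilon(x_\epsilon)=\dot\varrho\,\gamma'(\theta_\epsilon)+\varrho^\beta\,\Pi(q_\epsilon)\nabla\phi\Big(\frac{q_\epsilon-\gamma(0)}\epsilon\Big).$$
This is bounded uniformly in $\epsilon$, and we check that it tends to zero almost everywhere. For $t\in(0,T)$ it equals $\varrho^\beta\nu-\varrho^\beta\nu=0$. For $t\in(T,2T)$ we have $q_\epsilon(t)=\gamma(\epsilon)$ when $\epsilon$ is small, so it tends to $-\varrho^\beta\nu+\varrho^\beta\nu=0$. For all but finitely many $t\in(2T,1)$ we have $q_\epsilon(t)=\gamma(\theta(t))\neq\gamma(0)$ when $\epsilon$ is small, so both terms eventually vanish. Thus the expression tends to zero in $L^1$. By \eqref{grad} and Lemma \ref{l:norms}(a),
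$$\limsup_{\epsilon\to0}\|\diff\A_{H_\epsilon}(x_\epsilon)\|\leq C\|\dot\theta-h'(\varrho)\|_{L^{m'}},$$
with $C$ independent of $r$. We get (2) by taking first $r$ large and then $\epsilon$ small.
\end{proof}

To finish the proof of Theorem \ref{t:1}, let $(c_n)$ be a sequence which accumulates at every real number. Apply Lemma \ref{l:ex} inductively with $c=c_n$ and $\delta=1/n$, taking $r_0\geq n$ larger than all values of $|p|$ on the earlier supports and loops. This gives functions $K_n$ and loops $x_n$. The sum
$$H:=h(|p|)+\sum_nK_n$$
is locally finite and equals $h(|p|)+K_n$ near $x_n$. Since $\rho h'(\rho)-h(\rho)\sim(\alpha-1)\rho^\alpha$, property (1) shows that $H$ is of type $(\alpha,\beta)$, is superlinear, and has $\partial_{pp}H>0$. It is autonomous and proper, so its flow is complete. By (2), for each $c\in\R$ some subsequence of $(x_n)$ is a Palais-Smale sequence at level $c$. No subsequence converges, because $|p|>n$ on $x_n$.\qed

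\section{Proof of Theorems \ref{t:2} and \ref{t:3}}\label{s:4}

We prove part (i) of both theorems for $\mathfrak a$ with an arbitrary $\sigma$, in the notation of \eqref{split}--\eqref{eqX}. We pass to subsequences without relabeling.

\begin{proof}[Proof of Theorem \ref{t:2}]
(i) If $\min|P_n|\to\infty$, then $|p_n|\to\infty$ in measure, because $E_n\to0$ in $L^m$. Otherwise we may assume that $|P_n(a_n)|\leq R_0$ for some $R_0$ and some $a_n\in[0,1]$. By completeness and compactness there is $R>R_0$ such that each orbit with $|p(a)|\leq R_0$ at a time $a\in[0,1]$ satisfies $|p|<R$ on $[a,a+1]$. If $\max|P_n|\leq R$ for infinitely many $n$, Lemma \ref{l:cpt} gives a convergent subsequence.

Suppose that this is not so. Let $b_n\in(a_n,a_n+1)$ be the first time after $a_n$ at which $|P_n|=R$, and let $J_n:=[a_n,b_n]\subset I$. We may assume that $a_n\to a$ and $b_n\to b$. Let $\bar u_n=(\bar q_n,\bar U_n)$ and $\bar X_n$ be the continuous functions on $I$ which agree with $u_n$ and $X_n$ on $J_n$ and are constant on either side of it. Put $\bar v_n:=\one_{J_n}v_n$. By (S3) and density, stopping an $H^s$-function in this way multiplies its derivative by $\one_{J_n}$. Hence $\bar u_n\in H^s(I)$ and $\dot{\bar u}_n=F(\bar u_n)\bar v_n$.

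By uniform continuity and \eqref{G}, for each $\epsilon>0$ there is $C_\epsilon$ such that, for $|P|\leq R$, both
$$|\partial_qH(t,q,P+E)-\partial_qH(t,q,P)|\quad\text{and}\quad|\partial_pH(t,q,P+E)-\partial_pH(t,q,P)|^{m'}$$
are at most $\epsilon+C_\epsilon|E|^m$. Since $E_n\to0$ in $L^m$, we deduce from \eqref{eqv}, \eqref{eqX} and (S3) that
\begin{align*}
\bar v_n&=\one_{J_n}\bar U_n^\top\partial_pH(t,\bar q_n,\bar U_n\bar X_n)+o(1)&&\text{in }H^{s-1}(I),\\
\dot{\bar X}_n-G(\bar u_n)\bar v_n&=-\one_{J_n}\bar U_n^\top\partial_qH(t,\bar q_n,\bar U_n\bar X_n)+o(1)&&\text{in }L^1(I).
\end{align*}
The explicit terms on the right are uniformly bounded, as $|\bar X_n|\leq R$. So $(\bar v_n)$ is bounded in $H^{s-1}(I)$, and by Lemma \ref{l:ode} $(\bar u_n)$ is bounded in $H^s(I)$. The second line now shows that $\bar X_n$ is the sum of a bounded sequence in $H^s(I)$ and a sequence tending to zero uniformly. We may thus assume that $\bar u_n\to u=(q,U)$ and $\bar X_n\to X$ uniformly. Put $p:=UX$. By the first line,
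$$\bar v_n\to v:=\one_{[a,b]}U^\top\partial_pH(t,q,p)\quad\text{in }H^{s-1}(I).$$
By Lemma \ref{l:ode}, $\bar u_n\to u$ in $H^s(I)$ and $\dot u=F(u)v$. The second line gives $\dot X=G(u)v-\one_{[a,b]}U^\top\partial_qH(t,q,p)$. On $[a,b]$ these equations say that $U$ is parallel and
$$\dot q=\partial_pH(t,q,p),\qquad\nabla_tp=-\partial_qH(t,q,p)+Y\dot q.$$
So $(q,p)$ is an orbit with $|p(a)|\leq R_0$, $|p(b)|=R$ and $a\leq b\leq a+1$. This contradicts the choice of $R$.

(ii) By \eqref{liou}, $\int_0^1L_H(t,q_n,p_n)\,\diff t$ is bounded above. Since $L_H$ is bounded below and tends to $+\infty$, the functions $|p_n|$ cannot tend to infinity in measure, and (i) applies. If $H$ is Tonelli, convexity gives
$$L_H\geq|\partial_pH|-\max_{|p|\leq1}H,\qquad|\partial_pH|\geq\frac{H(t,q,p)-H(t,q,0)}{|p|},$$
so $L_H\to+\infty$ by superlinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
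(i) Here $|\partial_pH|\leq C$ and $|\partial_qH|\leq C(1+|p|)$, so \eqref{G} holds. By \eqref{eqv} and Lemma \ref{l:ode}, $(v_n)$ is bounded in $H^{s-1}(I)$ and $(u_n)$ in $H^s(I)$. We may assume that $u_n\to u=(q,U)$ uniformly. The primitive of $U_n^\top E_n+G(u_n)v_n$ which vanishes at $0$ is bounded in $H^s(I)$. Subtracting it from $X_n$, we obtain $Z_n$ such that
$$\dot Z_n=-U_n^\top\partial_qH(t,q_n,p_n),\qquad\|p_n-U_nZ_n\|_{L^2(I)}\leq C.$$
Thus $|\dot Z_n|\leq C(1+|Z_n|+|p_n-U_nZ_n|)$. Gronwall's inequality, applied in both time directions, gives
$$R_n:=\max_I|Z_n|\leq C\big(1+\min_I|Z_n|\big).$$
If $(R_n)$ has a bounded subsequence, Lemma \ref{l:cpt} applies.

Suppose that $R_n\to\infty$. Then $Z_n/R_n$ is bounded in $H^1(I)$, so we may assume that it converges uniformly to some $Z$, which vanishes nowhere by the last inequality. Hence $p_n/R_n\to p:=UZ$ in $L^2(I)$, and we may assume that it converges almost everywhere. By the hypothesis on $H$,
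$$\partial_pH(t,q_n,p_n)\to\partial_pH_\infty(t,q,p),\qquad R_n^{-1}\partial_qH(t,q_n,p_n)\to\partial_qH_\infty(t,q,p)$$
almost everywhere. The first sequence is uniformly bounded, so it converges in $L^2(I)$. The second is bounded in $L^2(I)$, so it converges in $L^1(I)$. Using \eqref{eqv} and Lemma \ref{l:ode}, we obtain in the limit
$$\dot u=F(u)U^\top\partial_pH_\infty(t,q,p),\qquad\dot Z=-U^\top\partial_qH_\infty(t,q,p).$$
So $(q,p)$ is an untwisted orbit of $H_\infty$ in $\{p\neq0\}$. It is one-periodic, being a limit of one-periodic curves. This is a contradiction.

(ii) Let $(q,p)$ be such an orbit, and let $H=H_\infty+c$ at infinity. For all large $n$, the loop $(q,np)$ is a critical point of $\A_H$, with action $-c$ by \eqref{liou}.
\end{proof}

\section{Proof of Theorem \ref{t:4}}\label{s:5}

Part (i) was proved in Section \ref{s:4}. For (ii) we need the isoperimetric inequality for $H^s$-loops, whose length may be infinite. Let $V_J$ be the $\frac1s$-variation seminorm on an interval $J\subset[0,1]$. For $z,g,w\in H^s(I)$ we have
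\begin{align}
V_J(z)&\leq C|J|^{s-1/2}\|z\|_{H^s(I)},\label{var}\\
V_J(z)&\leq C\big(\|g\|_{L^\infty(J)}+V_J(g)\big)V_J(w)\quad\text{if }\dot z=g\dot w.\label{young}
\end{align}
The first inequality is contained in \cite[Theorems 1 and 2]{FV}. The second is Young's inequality \cite{Yo}, valid because $\frac1s<2$. It passes from smooth functions to $H^s$ by \eqref{var} and (S1).

\begin{lem}\label{l:flux}
Let $\Phi$ be as in Theorem \ref{t:4}(ii). Let $q\in H^s(\T,M)$ be contractible, and let $f$ be an $L^{m'}$-vector field along $q$ with $\|\dot q-f\|_{s-1}\leq1$. Then, with $\Lambda:=1+\|f\|_{L^1}$,
$$|\Phi(q)|\leq C\Lambda^D,\qquad\|Y\dot q\|_{-s}\leq C\Lambda.$$
\end{lem}

\begin{proof}
Cover $M$ by finitely many small strongly convex open balls, and fix a primitive $\Theta_i$ of $\sigma$ near the closure of each. Let $u$ and $v$ be as in \eqref{dev}, and let $\dot w=v$. By \eqref{var} and Lemma \ref{l:norms}(a),
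$$V_J(w)\leq\int_J|f|\,\diff t+C|J|^{s-1/2}.$$
So for each $\delta>0$ we can divide $[0,1]$ into at most $C_\delta\Lambda$ intervals $J$ with $V_J(w)\leq\delta$. On each of them \eqref{young} gives $V_J(u)\leq C\delta(1+V_J(u))$. As $V_J(u)$ is finite, $V_J(u)\leq2C\delta$ for small $\delta$. We fix $\delta$, independently of $q$, so small that each $q(J)$ lies in one of the balls.

Replace $q|_J$ by the geodesic segment in that ball with the same endpoints. Since $\Theta-\Theta_i$ is exact on a lift of the ball, $\Phi$ changes by the difference of the integrals of $\Theta_i$ over the two arcs. This is at most $C$ by \eqref{young}. After all replacements we have a contractible broken geodesic of length at most $C\Lambda$. Hence $|\Phi(q)|\leq C\Lambda^D+C\Lambda$.

For $\xi\in H^s(q^*TM)$, the number $\langle Y\dot q,\xi\rangle$ is the increment over $[0,1]$ of a primitive of $U^\top\xi\cdot G(u)\dot w$. By \eqref{var}, \eqref{young} and Lemma \ref{l:norms}(a), each $J$ contributes at most $C\|\xi\|_s$. This gives the second bound.
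\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}(ii)]
Let $(q_n,p_n)$ be a Palais-Smale sequence for $\A_H+\Phi$. Choose $C_1$ with $L_H+C_1\geq1$ and put
$$A_n:=\int_0^1\big(L_H(t,q_n,p_n)+C_1\big)\,\diff t,\qquad\Lambda_n:=1+\|\partial_pH(t,q_n,p_n)\|_{L^1}.$$
By Jensen's inequality and the hypothesis on $\partial_pH$, we have $\Lambda_n\leq\Lambda_n^D\leq\epsilon A_n+C_\epsilon$ for each $\epsilon>0$. For large $n$, Lemma \ref{l:flux} applies with $f=\partial_pH(t,q_n,p_n)$. Together with Lemma \ref{l:norms}, \eqref{grad} and \eqref{liou}, it gives
\begin{align*}
\|p_n\|_{1-s}&=\|p_n+\nabla_tp_n\|_{-s}\leq C\big(\|p_n\|_{L^1}+\|\partial_qH\|_{L^1}+\Lambda_n\big)\leq CA_n,\\
A_n&\leq C+|\Phi(q_n)|+o(1)\|p_n\|_{1-s}\leq C+C\Lambda_n^D+o(1)A_n.
\end{align*}
Taking $\epsilon$ small, we see that $A_n$ is bounded. So is $\|p_n\|_{1-s}$, and Lemma \ref{l:cpt} applies.
\end{proof}

\appendix

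\section{Proof of Lemma \ref{l:ode}}\label{a:A}

For an interval $J'$ set
$$[z]_{J'}^2:=\int_{J'}\int_{J'}\frac{|z(t)-z(t')|^2}{|t-t'|^{1+2s}}\,\diff t\,\diff t'\ \ \text{if }s<1,\qquad[z]_{J'}:=\|\dot z\|_{L^2(J')}\ \ \text{if }s=1.$$
On a fixed interval, this seminorm is equivalent to $\|\dot z\|_{H^{s-1}}$. If $g,w\in H^s$ and $\dot z=g\dot w$, then
$$[z]_{J'}\leq C\big(\|g\|_{L^\infty(J')}+|J'|^{s-1/2}[g]_{J'}\big)[w]_{J'},$$
with $C$ independent of $J'$. Indeed, for $J'=[0,1]$ this is (S1), and rescaling $J'$ to $[0,1]$ multiplies each seminorm by $|J'|^{s-1/2}$.

We apply this with $g=F(z_n)$ and $\dot w=v_n$. The map $F$ is bounded and Lipschitz on a ball containing the values of all $z_n$, and $[w]_{J'}\leq[w]_J\leq C$ for $J'\subset J$. Hence
$$[z_n]_{J'}\leq C\big(1+|J'|^{s-1/2}[z_n]_{J'}\big).$$
Since $s>\frac12$, there is $\delta>0$ such that $[z_n]_{J'}\leq2C$ for all $n$ whenever $|J'|\leq\delta$. Cover $J$ by finitely many such intervals, so that any two points at distance at most $\delta/2$ lie in one of them. The remaining pairs contribute a bounded amount to $[z_n]_J$, because $(z_n)$ is bounded in $C^0$. So $(z_n)$ is bounded in $H^s(J)$.

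Now let $v_n\to v$ and fix $r\in(\frac12,s)$. Along a subsequence, $z_n\to z$ in $H^r$, and therefore $F(z_n)\to F(z)$ in $H^r$. Since $|s-1|<r$, (S1) gives $\dot z_n=F(z_n)v_n\to F(z)v$ in $H^{s-1}$. Thus $z_n\to z$ in $H^s$ and $\dot z=F(z)v$.\qed

\section{Failure of the Palais-Smale condition for $s\leq\frac12$}\label{a:B}

On smooth loops, the action and the norm \eqref{grad} of its differential make sense for every $s$. On a closed hyperbolic surface, the actions of the one-periodic orbits of $\frac12|p|^2$ form a discrete set. The next result therefore rules out the Palais-Smale condition for $s\leq\frac12$ on any completion on which the critical points are the periodic orbits.

\begin{prop}
Let $M$ be a closed oriented hyperbolic surface, $H=\frac12|p|^2$ and $s\leq\frac12$. For every $c>0$ there are smooth loops $(q_n,p_n)$ with $\A_H(q_n,p_n)=c$ and $\|\diff\A_H(q_n,p_n)\|\to0$.
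\end{prop}

\begin{proof}
The oriented frame bundle of $M$ is a quotient $\Gamma\backslash\mathcal G$ of $\mathcal G:=\mathrm{PSL}(2,\R)$, and \eqref{dev} lifts to
\begin{equation}\label{sl}
\dot g=g(v_1S_1+v_2S_2),\qquad S_1:=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad S_2:=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
For $z\in C_c^\infty(\R,\R^2)$, let $\hol(z)\in\mathcal G$ be the final value of the solution with $v=\dot z$ which starts at the identity. Let $[z]$ be the homogeneous $H^{1/2}(\R)$-seminorm. Both are invariant under translations and dilations of time. Let $\mathcal G_0$ be the set of elements which equal $\hol(z)$ with $[z]$ arbitrarily small. Adding functions with consecutive disjoint supports shows that $\mathcal G_0$ is closed under products.

We claim that $\mathcal G_0=\mathcal G$. It suffices to show that it contains every upper or lower unipotent matrix $g$. For such $g$, the conjugate $g_R:=e^{-RS_1}ge^{RS_1}$ tends to the identity as $R\to+\infty$ or as $R\to-\infty$. The left-invariant fields $(S_1,e_1)$ and $(S_2,e_2)$ on $\mathcal G\times\R^2$ are bracket generating, since their brackets of length two and three span $\mathfrak{sl}(2,\R)\times\{0\}$. By the Chow-Rashevskii theorem \cite{Mo}, points close to $(1,0)$ are reached from it by following these fields and their negatives along finitely many arcs of small total duration. We parametrize such a path smoothly, stopping at the corners. For suitable $R$ this gives $z_0\in C_c^\infty((0,1),\R^2)$ with $\hol(z_0)=g_R$ and with $\|\dot z_0\|_{L^\infty}$, hence $[z_0]$, as small as we like. Logarithmic cut-offs provide $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$ and $[R\chi]$ as small as we like. Then
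$$\hol(R\chi e_1+z_0)=e^{RS_1}g_Re^{-RS_1}=g,$$
which proves the claim.

Let $\rho:=\sqrt{2c}$. For $n\geq2$ choose $z_n$ supported in $(0,\frac1n)$ with $\hol(z_n)=e^{-\rho S_1}$ and $[z_n]\to0$. Choose $\psi_n\in C_c^\infty((\frac1n,1))$ with integral one and $\psi_n\to1$ in $L^2(0,1)$. Extend $v^{(n)}:=\dot z_n+\rho\psi_ne_1$ periodically. The corresponding solution of \eqref{sl} is one-periodic, so it defines a smooth loop $q_n$ with a periodic parallel frame $U_n$. Put $p_n:=\rho U_ne_1$. Then $\nabla_tp_n=0$ and $\A_H(q_n,p_n)=\rho^2-\frac12\rho^2=c$. Finally,
$$\|\diff\A_H(q_n,p_n)\|=\|\dot q_n-p_n\|_{s-1}\leq\|v^{(n)}-\rho e_1\|_{H^{-1/2}(\T)}\leq C[z_n]+\rho\|\psi_n-1\|_{L^2},$$
which tends to zero.
\end{proof}

\end{document}
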